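\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\te{\vartheta}
\def\om{\omega}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\T{\mathbf{T}}
\def\E{\mathbf{E}}
\def\one{\mathbf{1}}
\def\EE{\mathcal{E}}
\def\RR{\mathcal{R}}
\def\GG{\mathcal{G}}
\def\dv{\mathop{\rm div}}
\def\Jac{\mathop{\rm Jac}}
\def\fine{\hfill$\diamond$\par\medskip}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsl{#1}}

\begin{document}
\begin{center}
{\LARGE On the averaging principle for systems\\[4pt] with arbitrarily many frequencies.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $N$ integrable systems coupled by a deterministic, possibly non-Hamiltonian perturbation of size $\ep$, and compare the actions with the solution of the averaged system for times $O(1/\ep)$. For fixed $N$, Neishtadt's theorem gives a mean error $O(\sqrt\ep)$, but its proof yields a constant exponential in $N$. We determine the error uniformly in $N$. If the initial angles are independent and uniformly distributed, and the actions have a regular density, the mean error per site is $O(\sqrt\ep)$ with a constant independent of $N$ and of the network. Moreover, the angles remain uniform up to an entropy $O(\sqrt\ep)$ per site, and the exceptional set is exponentially small in $N$. For any initial law with bounded relative entropy per site, the error is $O(1/|\log\ep|)$. These bounds pass to infinite lattices.

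Both rates are optimal, and the logarithmic one is attained for \emph{every} non-uniform distribution of the angles with finite entropy. A suitable network of $O(|\log\ep|)$ sites collects the bias of its angles, and uses it to hold one site in resonance with probability at least $1/2$.
\end{abstract}

\noindent\textbf{Keywords:} Averaging method, resonances, thermodynamic limit, relative entropy.

\noindent\textbf{AMS 2020 Subject classification:} 34C29, 70K65, 70K70, 37K60, 82C05.

\section{Introduction.}
The averaging principle predicts the slow motion of a perturbed integrable system by replacing the perturbation with its mean over the angles. What can be proved about it depends on the number of frequencies.

With one nonvanishing frequency, a perturbation of size $\ep$ produces an error $O(\ep)$ on the time scale $1/\ep$, for all initial data. Morosi and Pizzocchero \cite{MP} turned this into an accurate and computable bound at fixed $\ep$. With two or more frequencies the motion meets resonances, some trajectories are captured, and one can only expect estimates for most data \cite{Arn,Nei14}. Anosov \cite{Ano} and Kasuga \cite{Kas} proved convergence in measure. Neishtadt \cite{Nei} proved that, for a nondegenerate frequency map, the mean error is at most $C\sqrt\ep$. Hence the data with error above $\rho$ have measure at most $C\sqrt\ep/\rho$. See \cite[\S 6.1]{AKN} and \cite{LM} for expositions, and \cite{Bak} for degenerate frequencies.

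Chains of rotators, Josephson arrays and oscillator networks have a small but fixed coupling and a very large number $N$ of frequencies. Here the classical theory gives little. It controls the time spent near resonances through the Jacobian of the flow, which is exponential in $N$; so its estimates are void beyond $N\simeq|\log\ep|$. Nor does locality reduce the problem to a subsystem of fixed size, since the usual propagation bounds allow a disturbance to cross $\ep^{-1/2}$ sites in a time $1/\ep$.

Estimates uniform in $N$ are known in two other settings. For Hamiltonian lattices with data distributed according to the \emph{invariant} Gibbs measure, adiabatic invariants have been constructed in \cite{Car,CM,MBC,GPP,GMMP}, in some cases for times much longer than those considered here. For rotators driven by \emph{noise}, Dymov \cite{Dym} proved an averaging theorem uniform in the number of sites. We are not aware of a result uniform in $N$ for deterministic systems which cross resonances out of equilibrium. Here we prove such a result, with the optimal rate, and show that this rate depends on whether the initial angles are uniformly distributed. For fixed $N$ and bounded densities there is no such distinction.

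The upper bounds combine the integration by parts of the classical theory with the relative entropy method, introduced by Yau \cite{Yau} for hydrodynamic limits. The logarithmic lower bound borrows the idea of cooling by reversible data compression from Schulman and Vazirani \cite{SV}, and uses Shannon's random coding argument \cite{Sha}.

\para{1A. The systems under consideration.}
Let $V$ be a set of $N$ sites. The site $x$ carries actions $I_x\in\R^d$ and angles $\te_x\in\T^m$, where $\T:=\R/2\pi\Z$. We put $\br{I_x}:=1+|I_x|$. We take $0<\ep\le1$, use the slow time $\tau=\ep t\in[0,T]$, and denote $d/d\tau$ by a prime. The perturbed system is
\begin{equation}\label{pert}
I_x'=f_x(I,\Theta,\tau),\qquad \Theta_x'=\ep^{-1}\om_x(I_x,\tau)+g_x(I,\Theta,\tau)\qquad(x\in V),
\end{equation}
with initial data $(I^0,\te^0)$. The averaged system is
\begin{equation}\label{av}
J'=\overline f(J,\tau),\qquad J(0)=I^0,
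\end{equation}
where the bar denotes the mean over all angles. The error at a site and the mean error per site are
\[
\Delta_x(\tau):=\max_{0\le s\le\tau}|I_x(s)-J_x(s)|,\qquad \EE:=\frac1N\sum_{x\in V}\Delta_x(T).
\]
Example 2 in Section 4 shows that the mean over $x$ cannot be replaced by the maximum.

We fix an integer $D\ge1$ and a number $M\ge1$, and make three assumptions.

\step{(A1) The perturbation.} There are a family $\mathcal A$ of nonempty sets $A\subset V$ with $|A|\le D$, and weights $w_A>0$, such that
\[
F:=(f,g)=\sum_{A\in\mathcal A}w_AF^A,\qquad \sum_{A\ni x}w_A\le1\quad\mbox{for all }x.
\]
Here $F^A=(f^A,g^A)$ is a smooth, $\tau$-dependent vector field which depends on, and acts on, the variables $(I_x,\te_x)_{x\in A}$ only. One has $|F^A|\le M$ at $I=0$. The matrix $\partial F^A/\partial(I,\te)$ and its derivatives in $(I,\te,\tau)$ up to order $Dm+3$ are bounded by $M$.

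\step{(A2) The frequencies.} Each $\om_x$ is smooth, with $|\partial\om_x/\partial I_x|\le M$ and $|\partial\om_x/\partial\tau|\le M\br{I_x}$. For every translate $\mathcal C$ of $[0,1]^d$, and all $k\in\Z^m\setminus\{0\}$, $a\in\R$, $\delta>0$ and $\tau$,
\begin{equation}\label{thin}
\mathrm{meas}\,\{I_x\in\mathcal C:\ |k\cdot\om_x(I_x,\tau)-a|\le\delta\}\le M\delta .
\end{equation}

\step{(A3) The reference law.} The measure $\mu=e^{-\psi(I)}dI\,d\te$ is a probability, $\psi$ is $C^1$, and
\[
\Big|\frac{\partial\psi}{\partial I_x}\Big|\le M\br{I_x},\qquad I_x\cdot\frac{\partial\psi}{\partial I_x}\ge\frac{|I_x|^2}{M}-M .
\]

Assumption (A1) covers graphs of bounded degree, summable long range forces and mean field couplings. Condition \eqref{thin} follows, for a suitable $M$, from the usual nondegeneracy $|\nabla(k\cdot\om_x)|\ge\mathrm{const}\,|k|$ together with a bound on the second derivatives of $\om_x$. Assumption (A3) covers Maxwellians with site-dependent temperatures, multiplied by any Gibbs factor with bounded forces. We do not assume that $\mu$ is invariant or a product, that resonances are crossed transversally, or that capture is absent. The vector fields are globally Lipschitz, so all solutions exist on $[0,T]$.

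\para{1B. Outline of the paper.}
Section 2 contains the upper bounds. Let the initial data have any law $P$, with relative entropy $Nh$ with respect to $\mu$. Proposition \ref{main} states that
\begin{equation}\label{intro}
\E_P\,\EE\le C\,\frac{h+\sqrt\ep}{\log(2+h/\sqrt\ep)},\qquad C=C(d,m,D,M,T).
\end{equation}
The right hand side is $O(\sqrt\ep)$ for $P=\mu$, and $O(1/|\log\ep|)$ for bounded $h$. Two corollaries treat the exceptional set and infinite lattices.

Section 3 concerns independent angles with a common law $\sigma$ of finite entropy. By Proposition \ref{dich}, the worst mean error in a suitable class (A1)(A2) has the exact order $\sqrt\ep$ if $\sigma$ is uniform, and the exact order $1/|\log\ep|$ otherwise. Section 4 gives two examples. The four lemmas of Sections 2 and 3 are proved in Appendices A--D.

\section{Main results.}
In this section and in Appendices A and B, we assume (A1)--(A3). The letters $C,c,C_0,C_1$ denote positive constants depending only on $d,m,D,M,T$.

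\para{2A. Notations and elementary bounds.}
Inequalities between vectors of $\R^V$, or between matrices, are meant entrywise. We write $\one_U$ for the indicator of $U\subset V$, and put $\one:=\one_V$, $[I]:=(|I_x|)_{x\in V}$, $\br I:=\one+[I]$.

The symmetric matrix $W_{xy}:=\sum_{A\ni x,y}w_A$ has row sums at most $D$. By (A1),
\begin{equation}\label{basic}
|f_x|+|g_x|\le C_0(W\br I)_x,\qquad |\partial f_x/\partial I_y|\le C_0W_{xy},\qquad |f_x-\overline f_x|\le C_0 .
\end{equation}
The matrix $K:=\exp(C_0TW)$ is symmetric, with $K\ge\mathrm{Id}$, $W\le CK$ and $K\one\le C\one$. Iteration gives a vector form of Gronwall's lemma. For a continuous $u\ge0$ on a subinterval of $[0,T]$ containing $\tau_0$, and a constant vector $a\ge 0$,
\begin{equation}\label{gron}
u(\tau)\le a+C_0\Big|\int_{\tau_0}^\tau Wu\,ds\Big|\ \mbox{ for all }\tau\quad\Longrightarrow\quad u\le Ka .
\end{equation}

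Let $\Phi_\tau:I^0\mapsto J(\tau)$ be the flow of \eqref{av}. From \eqref{basic} and \eqref{gron} we get, for all $s,\tau\in[0,T]$,
\begin{equation}\label{lip}
\begin{gathered}
\br{I(\tau)}\le K\br{I^0},\qquad \Delta(\tau)\le C\one,\\
[\Phi_s(Y)-\Phi_s(Y^*)]\le K[\Phi_\tau(Y)-\Phi_\tau(Y^*)] .
\end{gathered}
\end{equation}
Write $\Jac$ for the Jacobian determinant, and put
\[
j_\tau(Y):=\log\Jac\Phi_\tau(Y)=\int_0^\tau\dv\overline f(\Phi_s(Y),s)\,ds .
\]
By (A1) and \eqref{lip},
\begin{equation}\label{jac}
|\dv\overline f(Y,\tau)-\dv\overline f(Y^*,\tau)|+|j_\tau(Y)-j_\tau(Y^*)|\le C\,\one\cdot[Y-Y^*].
\end{equation}
To allow for unbounded actions we use the weights
\[
p(Y):=K^2\br Y,\qquad p_A(Y):=\sum_{x\in A}p_x(Y)\ge1 .
\]

We remove the averaged motion from the solution of \eqref{pert} by setting
\[
Y(\tau):=\Phi_\tau^{-1}(I(\tau)),\qquad S_\tau(I^0,\te^0):=(Y(\tau),\Theta(\tau)).
\]
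Each $S_\tau$ is a diffeomorphism of the phase space. By \eqref{lip},
\begin{equation}\label{YI}
[Y(\tau)-I^0]\le K\Delta(\tau)\le C\one,\qquad c\,p_A(I^0)\le p_A(Y(\tau))\le C\,p_A(I^0).
\end{equation}

\para{2B. A first Lemma: estimates along one trajectory.}
For $A\in\mathcal A$ and $k\in(\Z^m)^A\setminus\{0\}$, put $k\cdot\om:=\sum_{x\in A}k_x\cdot\om_x$ and
\begin{gather*}
r_k(I,\tau):=\frac{\ep}{(k\cdot\om(I,\tau))^2+\ep},\\
\chi_{A,k}(Y,\tau):=\min\big\{1,\ p_A(Y)\big(\sqrt\ep+r_k(\Phi_\tau(Y),\tau)\big)\big\}.
\end{gather*}
Let $\nu_{A,k}$ be proportional to $|k|^{-Dm-1}$, with $\sum_k\nu_{A,k}=1$. Define
\[
\chi_A:=\sum_k\nu_{A,k}\chi_{A,k},\qquad \RR:=\sum_Aw_A\chi_A,\qquad \GG:=\sum_Aw_Ap_A\chi_A .
\]
The functions $\RR$ and $\GG$ are weighted counts of the interactions which are close to resonance. They control both the error and the distortion of $\mu$ under $S_\tau$.

\begin{prop}\label{lem1}\textbf{Lemma.}
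For all initial data and all $\tau\in[0,T]$,
\begin{gather}
\sum_x\Delta_x(\tau)\le C\Big(\RR(I^0,0)+\int_0^\tau\RR(Y(s),s)\,ds\Big),\label{path1}\\
|\psi(Y(\tau))-\psi(I^0)|+|\log\Jac S_\tau|\le C\Big(\GG(I^0,0)+\int_0^\tau\GG(Y(s),s)\,ds\Big).\label{path2}
\end{gather}
\end{prop}
\textbf{Proof.} See Appendix A.\fine

\para{2C. A second Lemma: resonances are rare for the averaged flow.}
The next estimate involves only the averaged dynamics.

\begin{prop}\label{lem2}\textbf{Lemma.}
For all $b\ge0$ and $\tau\in[0,T]$,
\[
\log\int\exp\Big(\frac{b\,\RR(Y,\tau)+\GG(Y,\tau)}{4D}\Big)\,d\mu(Y,\te)\le Ce^bN\sqrt\ep .
\]
\end{prop}
\textbf{Proof.} See Appendix B.\fine

\para{2D. The main Proposition.}
The relative entropy is $H(P|\mu):=\E_P\log(dP/d\mu)$, or $+\infty$ if $P$ is not absolutely continuous. We use the standard inequality, valid for measurable $Z\ge0$,
\begin{equation}\label{entin}
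\E_PZ\le H(P|\mu)+\log\E_\mu e^Z .
\end{equation}
Let $\overline\mu_\tau$ be the image of $\mu$ under $(Y,\te)\mapsto(\Phi_\tau(Y),\te)$. This is the law predicted by averaging: the actions follow \eqref{av}, and the angles are uniform and independent of them.

\begin{prop}\label{main}\textbf{Proposition.}
Let the initial data have a law $P$ with $H(P|\mu)=Nh<\infty$, and let $P_\tau$ be the law of $(I(\tau),\Theta(\tau))$. Then, for all $N$ and all $\ep\in(0,1]$,
\begin{gather}
H(P_\tau|\overline\mu_\tau)\le CN(h+\sqrt\ep)\qquad\mbox{for }\tau\in[0,T],\label{ent}\\
b\,\E_P\,\EE\le C_1(h+e^b\sqrt\ep)\qquad\mbox{for all }b>0 .\label{err}
\end{gather}
In particular \eqref{intro} holds, and $\E_\mu\EE\le C\sqrt\ep$.
\end{prop}
\textbf{Proof.} Put $H(\tau):=H(P_\tau|\overline\mu_\tau)$. This is also the relative entropy of $(S_\tau)_*P$ with respect to $\mu$. By \eqref{entin} and Lemma \ref{lem2},
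\begin{equation}\label{key}
b\,\E_P\RR(Y(\tau),\tau)+\E_P\GG(Y(\tau),\tau)\le 4D\,H(\tau)+Ce^bN\sqrt\ep .
\end{equation}

\step{Step 1. The entropy.} The change of variables formula gives
\[
H(\tau)=Nh+\E_P\big(\psi(Y(\tau))-\psi(I^0)-\log\Jac S_\tau\big).
\]
By \eqref{path2} and \eqref{YI}, the integrand is bounded in modulus by $C\,\one\cdot\br{I^0}$. This is $P$-integrable, by \eqref{entin} and the Gaussian tails of $\mu$. So $H$ is finite and continuous. Now \eqref{path2}, and \eqref{key} with $b=0$, give
\[
H(\tau)\le CN(h+\sqrt\ep)+C\int_0^\tau H(s)\,ds .
\]
Gronwall's lemma yields \eqref{ent}.

\step{Step 2. The error.} By \eqref{ent} and \eqref{key}, we have $b\,\E_P\RR(Y(\tau),\tau)\le CN(h+e^b\sqrt\ep)$ for all $\tau$. Taking the expectation of \eqref{path1} gives \eqref{err}. The choice $b=\log(2+h/\sqrt\ep)$ gives \eqref{intro}.\fine

\noindent\textbf{Remarks. i)} For $P=\mu$, the bound \eqref{ent} says that random phases propagate. By the chain rule, the law of the angles at time $\tau$, given all the actions, has mean relative entropy $O(\sqrt\ep)$ per site with respect to the uniform law.

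\noindent\textbf{ii)} Condition \eqref{thin} is used only in \eqref{lor}. If $M\delta$ is replaced by $M\delta^\alpha$ with $0<\alpha\le1$, the same proofs give Proposition \ref{main} and its corollaries with $\ep^{\alpha/2}$ in place of $\sqrt\ep$.

\para{2E. The exceptional set, and infinite lattices.}

\begin{prop}\label{tail}\textbf{Corollary.}
For all $\rho>0$,
\[
\mu(\EE\ge\rho)\le\Big(\frac{C\sqrt\ep}{\rho}\Big)^{\max(1,\,cN\rho)} .
\]
\end{prop}
\textbf{Proof.} The exponent $1$ follows from Markov's inequality. For the other exponent we may assume that $\rho>eC_1\sqrt\ep$, and that $\mathcal B:=\{\EE\ge\rho\}$ has positive measure. Take $P:=\mu(\,\cdot\,|\mathcal B)$, so that $Nh=-\log\mu(\mathcal B)$. With $e^b=\rho/(C_1\sqrt\ep)$, the bound \eqref{err} gives $b\rho\le C_1h+\rho$. This means that $\mu(\mathcal B)\le(eC_1\sqrt\ep/\rho)^{N\rho/C_1}$.\fine

Now let $V=\Z^n$, and let the system be translation invariant. Thus all sites have the same frequency map, which fulfils (A2), and $F=|A|^{-1}\sum_xF^{A+x}$ is built from the translates of one field $F^A$ as in (A1). Let $\mu_1$ be a one-site law as in (A3). In this situation the exceptional set has measure zero.

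\begin{prop}\label{inf}\textbf{Corollary.}
Let the data $(I^0_x,\te^0_x)$ be independent, with a common law $P_1$ such that $h:=H(P_1|\mu_1)<\infty$. Then $\E\Delta_x(T)$ is bounded by the right hand side of \eqref{intro}, for every $x\in\Z^n$. For almost all data, the mean of $\Delta_x(T)$ over the cube $[-L,L]^n$ converges as $L\to\infty$, and its limit obeys the same bound.
\end{prop}
\textbf{Proof.} Lift the angles to $\R^m$, with initial values in $[0,2\pi)^m$. For fixed $\ep$, the vector field is globally Lipschitz for the norm $\sup_xe^{-|x|}(|I_x|+|\te_x|)$; this defines the dynamics. Almost surely $|I_x^0|=O(1+|x|)$. So the periodic extensions of the data in $[-L,L]^n$ converge to the data in this norm, and the corresponding solutions converge uniformly on $[0,T]$.

For large $L$, the periodic solutions solve a system (A1)--(A3) on a discrete torus. There $\E\Delta_x(T)=\E\,\EE$ by symmetry. Proposition \ref{main} and Fatou's lemma give the first statement. The second follows from the ergodic theorem for the shifts of $\Z^n$.\fine

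\section{Non-uniform angles: the logarithmic law.}
Let $m=1$, and let $\sigma$ be a probability on $\T$. Denote by $P_\sigma$ the law under which all initial variables are independent, the actions are standard Gaussian, and each angle has law $\sigma$. For uniform $\sigma$ this is a reference law $\mu$ as in (A3). In general $H(P_\sigma|\mu)=Nh$, where $h$ is the entropy of $\sigma$ relative to the uniform law.

Thus \eqref{intro} gives only a logarithmic bound as soon as $\sigma$ is not uniform. We now show that this loss really occurs. We first concentrate one phase by a bounded number of simple maps, and then realize these maps by passages through resonances.

\para{3A. A third Lemma: concentrating one phase.}
We use normalized phases $\gamma_x\in\R/\Z$, and regard $\sigma$ as a law on $\R/\Z$ as well. A \emph{shear} of $(\R/\Z)^V$ is given by a set $V'\subset V$ of \emph{receivers} and by functions $a_{xy}:\R/\Z\to\R$. It acts by
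\[
\gamma_x\mapsto\gamma_x+\sum_{y\notin V'}a_{xy}(\gamma_y)\quad(x\in V'),\qquad \gamma_y\mapsto\gamma_y\quad(y\notin V').
\]
We call it \emph{admissible} if all the $a_{xy}$ are smooth, with $\|a_{xy}\|_{C^8}\le\ep^{-1/4}$.

\begin{prop}\label{lem3}\textbf{Lemma.}
Let $\sigma$ be non-uniform. There are an integer $\ell$ and a constant $C$, depending only on $\sigma$, with the following property. For all small $\ep$ and all $\gamma_*\in\R/\Z$, there are a set $V$ with $|V|\le C|\log\ep|$, a site $o\in V$, and a composition $\Sigma$ of $\ell$ admissible shears, such that
\[
\sigma^{\otimes V}\{\gamma:\ |\Sigma(\gamma)_o-\gamma_*|\le\ep^2\}\ge3/4 .
\]
\end{prop}
\textbf{Proof.} See Appendix C.\fine

\para{3B. A fourth Lemma: from shears to a differential system.}
We take $d=5$ and $D=2$, and write $I_x=(X_x,B_x,Q_x)\in\R^3\times\R\times\R$.

\begin{prop}\label{lem4}\textbf{Lemma.}
Given $\ell$ and $T$, there are $M_0,c_0>0$ and, for each small $\ep$, a point $\gamma_*\in\R/\Z$ with the following property. Let $|V|\le\ep^{-1/4}$ and $o\in V$, and let $\Sigma$ be a composition of $\ell$ admissible shears. Then there is a system fulfilling (A1)(A2) with $M=M_0$, for which
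\[
|Q^0_o|\le1\ \mbox{ and }\ |\Sigma(\te^0/2\pi)_o-\gamma_*|\le\ep^2\quad\Longrightarrow\quad\Delta_o(T)\ge c_0 .
\]
\end{prop}
\textbf{Proof.} See Appendix D.\fine

\para{3C. The dichotomy.}
Let $\mathcal W_\sigma(\ep)$ be the supremum of $\E_{P_\sigma}\EE$ over all $N$ and all systems fulfilling (A1)(A2), with $d=5$, $m=1$, $D=2$ and given $M,T$.

\begin{prop}\label{dich}\textbf{Proposition.}
Fix $\sigma$ and $T$, and let $M$ be large enough in terms of them. The following holds for all small $\ep$, with $c,C>0$ depending only on $\sigma,M,T$.

\noindent i) If $\sigma$ is uniform, then $c\sqrt\ep\le\mathcal W_\sigma(\ep)\le C\sqrt\ep$.

\noindent ii) If $\sigma$ is not uniform, the class contains a system with $N\le C|\log\ep|$ sites in which one site $o$ has $P_\sigma(\Delta_o(T)\ge c)\ge1/2$. If in addition $\sigma$ has finite entropy, then
\[
\frac{c}{|\log\ep|}\le\mathcal W_\sigma(\ep)\le\frac{C}{|\log\ep|} .
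\]
\end{prop}
\textbf{Proof.} Both upper bounds follow from \eqref{intro}. The lower bound in i) is given by Example 2 below, with four idle actions added at each site.

For ii), take $\ell$ from Lemma \ref{lem3}, then $\gamma_*$ from Lemma \ref{lem4}, and then $V,o,\Sigma$ from Lemma \ref{lem3}. The two conditions on the initial data in Lemma \ref{lem4} are independent, and have probabilities at least $2/3$ and $3/4$. So $\Delta_o(T)\ge c_0$ with probability at least $1/2$. Hence $\E_{P_\sigma}\EE\ge c_0/2N\ge c/|\log\ep|$.\fine

\noindent\textbf{Remarks. i)} Disjoint copies of the above system give the same mean error with arbitrarily large $N$.

\noindent\textbf{ii)} Let $\sigma$ have a bounded, non-constant density. Let $C_N$ be the best constant in the estimate $\E_{P_\sigma}\EE\le C_N\sqrt\ep$, for all $\ep$ and all systems of the class with at most $N$ sites. Since $dP_\sigma/d\mu\le e^{CN}$, Proposition \ref{main} gives $C_N\le Ce^{CN}$. Taking $\ep=e^{-N/C}$ in ii) gives $C_N\ge e^{cN}$ for large $N$. So the exponential growth of the classical constant cannot be avoided for such data, however close $\sigma$ is to the uniform law.

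\noindent\textbf{iii)} Proposition \ref{dich} concerns the worst case in the class. The systems of Lemma \ref{lem4} depend on the slow time, and their couplings are tuned to $\ep$. We do not know whether the logarithmic rate is attained by a fixed autonomous lattice with nearest neighbour coupling.

\section{Examples.}
\textbf{Example 1: networks of damped and driven rotators.} In the original time $t$, consider
\[
\ddot\Theta_x=\ep\Big(a_x-\alpha_x\dot\Theta_x+\sum_y\kappa_{xy}\sin(\Theta_y-\Theta_x)+\sum_y\eta_{xy}(\dot\Theta_y-\dot\Theta_x)\Big).
\]
Equations of this form describe Josephson arrays and the Kuramoto model with inertia. Suppose that $a_x$ and $\alpha_x$ are bounded, and that the matrices $(|\kappa_{xy}|)$ and $(|\eta_{xy}|)$ have bounded row and column sums. With $I_x:=\dot\Theta_x$ and $\om_x=I_x$, assumptions (A1)(A2) hold with $d=m=1$ and $D=2$. The averaged system is linear:
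\[
J_x'=a_x-\alpha_xJ_x+\sum_y\eta_{xy}(J_y-J_x).
\]
Take uniform angles and Maxwellian velocities, with temperatures bounded above and below. On any such network, this linear system gives the velocities up to time $T/\ep$ with mean error $O(\sqrt\ep)$ per site. This holds although pairs of rotators may lock their phases.

\para{Example 2: optimality for uniform angles.} Take $N$ uncoupled copies of
\[
I'=1-2\cos\Theta,\qquad\Theta'=I/\ep,
\]
with standard Gaussian actions and uniform angles. This is the classical pendulum with a torque; compare Example 3 of \cite{MP}. Here $J(\tau)=I^0+\tau$.

The energy $I^2/2+\ep(2\sin\Theta-\Theta)$ is conserved, and its potential has a strict local minimum at $-\pi/3$. So the data with $|\te^0+\pi/3|\le c$ and $|I^0|\le c\sqrt\ep$ remain trapped, with $|I|\le C\sqrt\ep$. For small $\ep$, each site therefore has $\Delta_x(T)\ge T/2$ with probability at least $c\sqrt\ep$, independently of the others. It follows that $\E_\mu\EE\ge c\sqrt\ep$. Also, $\max_x\Delta_x(T)\ge T/2$ with probability tending to $1$ as $N\sqrt\ep\to\infty$.

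Now let $\max(\sqrt\ep,1/N)\le\rho\le T/2$. Form $n:=\lceil2N\rho/T\rceil$ disjoint groups of $\lfloor N/n\rfloor\ge c/\rho$ sites. Each group contains a trapped site with probability at least $c\sqrt\ep/\rho$. Hence
\[
\mu(\EE\ge\rho)\ge(c\sqrt\ep/\rho)^{CN\rho}.
\]
In this range Corollary \ref{tail} is optimal, up to the values of the constants.

\appendix
\section{Appendix. Proof of Lemma \ref{lem1}.}
Put $q_A(\tau):=\chi_A(I^0,0)+\int_0^\tau\chi_A(Y(s),s)\,ds$. This is a nondecreasing function of $\tau$.

\step{Step 1. Let $\varphi$ be a component of $f^A$, or the divergence of $F^A$ in $(I,\te)$. Then}
\begin{equation}\label{osc}
\Big|\int_0^\tau(\varphi-\overline\varphi)(I(s),\Theta(s),s)\,ds\Big|\le Cq_A(\tau).
\end{equation}
Expand $\varphi-\overline\varphi=\sum_{k\ne0}\varphi_k(I,\tau)e^{ik\cdot\te}$. By (A1), the coefficient $\varphi_k$ and its first derivatives are bounded by $C|k|^{-Dm-2}$. Fix $k$, and write
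\[
a(s):=\varphi_k(I(s),s),\quad \Omega(s):=k\cdot\om(I(s),s),\quad p:=p_A(I^0),\quad\lambda:=\sqrt{\ep p}.
\]
By \eqref{basic} and \eqref{lip}, along the trajectory $|f_x|+|g_x|+\br{I_x}\le Cp$ for $x\in A$. Therefore
\[
|a|\le C|k|^{-Dm-2},\qquad |a'|\le Cp\,|k|^{-Dm-2},\qquad|\Omega'|+|k\cdot g|\le Cp\,|k| .
\]
The function $v:=\Omega/(\Omega^2+\lambda^2)$ satisfies $|v|\le1/\lambda$ and $|v'|\le|\Omega'|/(\Omega^2+\lambda^2)$. Since $(k\cdot\Theta)'=\Omega/\ep+k\cdot g$, we have the identity
\[
ae^{ik\cdot\Theta}=\big(-i\ep av\,e^{ik\cdot\Theta}\big)'+\Big(\frac{\lambda^2a}{\Omega^2+\lambda^2}+i\ep(av)'-\ep av\,k\cdot g\Big)e^{ik\cdot\Theta}.
\]
We integrate this identity if $\lambda\le1$, and use only the bound on $|a|$ if $\lambda>1$. In both cases,
\[
\Big|\int_0^\tau ae^{ik\cdot\Theta}ds\Big|\le C\nu_{A,k}\Big(\min(1,\lambda)+\int_0^\tau\frac{\lambda^2\,ds}{\Omega^2+\lambda^2}\Big).
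\]
Since $p\ge1$, we have $\min(1,\lambda)\le\chi_{A,k}(I^0,0)$. The last integrand is at most $\min\{1,p\,r_k(I(s),s)\}$. By \eqref{YI} and $I(s)=\Phi_s(Y(s))$, this is at most $C\chi_{A,k}(Y(s),s)$. Summing over $k$ gives \eqref{osc}.

\step{Step 2. Proof of \eqref{path1}.} Fix $\tau$, and put $\eta_x:=\sum_{A\ni x}w_Aq_A(\tau)$. Subtract \eqref{av} from \eqref{pert} and use \eqref{osc}. For $s\le\tau$ this gives
\[
[I(s)-J(s)]\le C\eta+C_0\int_0^sW[I-J].
\]
So \eqref{gron} and \eqref{YI} imply
\begin{equation}\label{eta}
\Delta(\tau)\le CK\eta,\qquad[Y(\tau)-I^0]\le CK^2\eta .
\end{equation}
The column sums of $K$ are bounded, and $\one\cdot\eta\le D\sum_Aw_Aq_A(\tau)$. This proves \eqref{path1}.

\step{Step 3. Proof of \eqref{path2}.} On the segment from $I^0$ to $Y(\tau)$ we have $|\partial\psi/\partial I_x|\le C\br{I^0_x}$, by (A3) and \eqref{YI}. Hence \eqref{eta} and the symmetry of $K$ give
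\[
|\psi(Y(\tau))-\psi(I^0)|\le C\br{I^0}\cdot K^2\eta=C\sum_Aw_Ap_A(I^0)q_A(\tau).
\]
The term $\om/\ep$ in \eqref{pert} has zero divergence, and the mean of $\dv F$ over the angles is $\dv\overline f$. By Liouville's formula,
\begin{align*}
\log\Jac S_\tau={}&\int_0^\tau\big(\dv F(I,\Theta,s)-\dv\overline f(I,s)\big)ds\\
&+\int_0^\tau\big(\dv\overline f(I,s)-\dv\overline f(J,s)\big)ds+\big(j_\tau(I^0)-j_\tau(Y(\tau))\big).
\end{align*}
Each of the three terms has modulus at most $C\sum_Aw_Aq_A(\tau)$. For the first this follows from \eqref{osc}, and for the others from \eqref{jac} and \eqref{eta}. Finally $1\le p_A(I^0)\le Cp_A(Y(s))$ for all $s$, and \eqref{path2} follows.

\section{Appendix. Proof of Lemma \ref{lem2}.}
The time $\tau$ is fixed, and is omitted from $r_k$ and $\chi_{A,k}$. The variable $Y$ is distributed according to $\mu$.

\step{Step 1. If $0\le\xi\le\Lambda\one$, then $\E_\mu e^{\xi\cdot\br Y}\le\exp(C_\Lambda\,\xi\cdot\one)$, where $C_\Lambda$ depends only on $\Lambda,d,M$.}

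Integrating (A3) along rays in the variable $Y_x$, we get
\[
\frac{|Y_x|^2}{2M}-C\br{Y_x}\le\psi(Y)-\psi(Y)|_{Y_x=0}\le M\br{Y_x}^2 .
\]
So the conditional expectation of $e^{\Lambda\br{Y_x}}$, given all the other variables, is at most a constant $e^{\Lambda C_\Lambda}$. By Jensen's inequality, that of $e^{\xi_x\br{Y_x}}$ is at most $e^{\xi_xC_\Lambda}$. We now remove the factors of $e^{\xi\cdot\br Y}$ one at a time.

\step{Step 2. Let $\mathcal S\subset\mathcal A$ consist of disjoint sets, each with a harmonic $k_A\ne0$. Then}
\begin{equation}\label{prod}
\E_\mu\prod_{A\in\mathcal S}e^{2p_A(Y)}\big(\sqrt\ep+r_{k_A}(\Phi_\tau(Y))\big)\le(C\sqrt\ep)^{|\mathcal S|}.
\end{equation}
Let $U$ be the union of these sets. For $u\in([0,1]^d)^U$, extended by zero outside $U$, consider the diffeomorphism
\[
Y\mapsto Y^u:=\Phi_\tau^{-1}(\Phi_\tau(Y)+u).
\]
By \eqref{lip}, $[Y^u-Y]\le\sqrt d\,K\one_U\le C\one$. It follows that $p_A(Y^u)\le p_A(Y)+C$. By \eqref{jac}, the logarithm $j_\tau(Y)-j_\tau(Y^u)$ of the Jacobian is at most $C|U|$. By (A3),
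\[
|\psi(Y^u)-\psi(Y)|\le C\br Y\cdot K\one_U\le C\,p(Y)\cdot\one_U .
\]
Note also that $|U|\le p(Y)\cdot\one_U$. Substituting $Y^u$ for the integration variable, we bound the left hand side of \eqref{prod} by
\[
\E_\mu\Big(e^{Cp(Y)\cdot\one_U}\prod_{A\in\mathcal S}\big(\sqrt\ep+r_{k_A}(\Phi_\tau(Y)+u)\big)\Big).
\]

This holds for every $u$, so we may average over $u$. The factors of the product depend on disjoint groups of the variables $u_x$. In the factor of $A$, choose a site $x$ where $k_A$ is nonzero, and integrate first over $u_x$. The inequality $r_k>y$ implies $|k\cdot\om|\le\sqrt{\ep/y}$. So \eqref{thin} gives
\begin{equation}\label{lor}
\int_{[0,1]^d}r_{k_A}(\Phi_\tau(Y)+u)\,du_x\le\int_0^1M\sqrt{\ep/y}\,dy=2M\sqrt\ep .
\end{equation}
The remaining expectation is that of $e^{\xi\cdot\br Y}$ with $\xi=CK^2\one_U$. By Step 1 it is at most $e^{C|U|}$, and $|U|\le D|\mathcal S|$. This proves \eqref{prod}.

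\step{Step 3. Let $\mathcal M\subset\mathcal A$ consist of disjoint sets, each with a harmonic $k_A\ne0$. Then}
\begin{equation}\label{match}
\E_\mu\exp\sum_{A\in\mathcal M}(b+p_A)\chi_{A,k_A}\le\exp(Ce^bN\sqrt\ep).
\end{equation}
Since $0\le\chi_{A,k}\le1$, convexity gives
\[
e^{(b+p_A)\chi_{A,k}}\le1+e^{b+p_A}\chi_{A,k}\le1+e^be^{2p_A}(\sqrt\ep+r_k\circ\Phi_\tau).
\]
Multiply over $A\in\mathcal M$, expand, and apply \eqref{prod} to each subfamily. The result is at most $(1+Ce^b\sqrt\ep)^{|\mathcal M|}$, and $|\mathcal M|\le N$.

\step{Step 4. Conclusion of the proof.} Mark each $A\in\mathcal A$ independently, with probability $w_A/2D$. Let $\mathcal M$ consist of the marked sets which meet no other marked set. By (A1), a given $A$ meets another marked set with probability at most $1/2$. So $A\in\mathcal M$ with probability at least $w_A/4D$.

Choose the $k_A$ independently, with laws $\nu_{A,\cdot}$, and let $\E'$ be the expectation over all these choices. For each $Y$,
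\[
\frac{b\,\RR+\GG}{4D}\le\E'\sum_{A\in\mathcal M}(b+p_A)\chi_{A,k_A}.
\]
Jensen's inequality for $\E'$, followed by \eqref{match}, proves the Lemma.

\section{Appendix. Proof of Lemma \ref{lem3}.}
Since $\sigma$ is not uniform, there is an integer $k\ge1$ with $\beta:=|\int e^{2\pi ik\gamma}d\sigma|>0$. Fix an integer $G\ge24\pi k/\beta$. Let $R=G^n$ be the largest power of $G$ not exceeding $\ep^{-1/100}$. Let $L$ be the largest power of $G$ not exceeding $e^{\beta^2n/16}$. Then $L$ divides $R$, and $L\ge\ep^{-c}$ for small $\ep$, with $c=c(\sigma)>0$.

The \emph{grid} is the subgroup $R^{-1}\Z/\Z$, and the \emph{cells} are the intervals $[i/R,(i+1)/R)$. A common rotation of all the circles conjugates admissible shears to admissible shears, and $\gamma_*$ is arbitrary. By averaging over rotations, we may thus assume that
\begin{equation}\label{grid}
\sigma\{\gamma:\ \mathrm{dist}(\gamma,\mbox{grid})\le R^{-2}\}\le2/R .
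\end{equation}
Choose $\phi$ so that $\int\cos(2\pi k\gamma-\phi)\,d\sigma=\beta$.

In Steps 1--3 we work with a block of $n+2$ independent phases $\gamma_1,\dots,\gamma_n,u,v$ of law $\sigma$, represented in $[0,1)$. For a number $z\in[0,1)$, we denote its $j$-th digit in base $G$ by $z_{(j)}$. We first use discontinuous shears.

\step{Step 1. Two shears place $u$ in a small set of cells.} Let $a_j:=\lfloor G\gamma_j\rfloor$. The first shear is
\[
\gamma_j\mapsto\gamma_j+u_{(j)}/G\qquad(j=1,\dots,n).
\]
After it, the leading digit of $\gamma_j$ is $\tilde a_j=a_j+u_{(j)}-G\kappa_j$, with $\kappa_j\in\{0,1\}$. The second shear is
\[
u\mapsto u-\sum_{j=1}^n\tilde a_jG^{-j}.
\]
After it, the left endpoint of the cell of $u$ is $-z$, where
\[
z:=\sum_{j=1}^na_jG^{-j}-\sum_{j=1}^{n-1}\kappa_{j+1}G^{-j}\pmod1 .
\]
Perform this subtraction digit by digit. Each borrow is $0$ or $1$, so $z_{(j)}$ is congruent modulo $G$ to $a_j$, $a_j-1$ or $a_j-2$. Thus $z_{(j)}/G$ lies within $3/G$ of the initial $\gamma_j$ on the circle.

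By Chebyshev's inequality, the initial phases satisfy $\sum_j\cos(2\pi k\gamma_j-\phi)\ge3\beta n/4$ with probability $1-o(1)$ as $\ep\to0$. Since $6\pi k/G\le\beta/4$, the point $z$ then belongs to
\[
\mathcal Z:=\Big\{z\mbox{ in the grid}:\ \sum_{j=1}^n\cos(2\pi kz_{(j)}/G-\phi)\ge\beta n/2\Big\}.
\]
For a uniformly chosen grid point these cosines are independent, and they have mean zero because $0<k<G$. Hoeffding's inequality gives $|\mathcal Z|\le Re^{-\beta^2n/8}$.

\step{Step 2. Two more shears place $v$ in $[0,1/L)$.} Let $t_0,\dots,t_{L-1}$ be grid points, and put $i:=\lfloor Lv\rfloor$. The third shear is $u\mapsto u+t_i$. After it, the cell of $u$ has left endpoint $t_i-z$.

Let $\hat\imath(u)$ be the least index $l$ such that $t_l-\lfloor Ru\rfloor/R\in\mathcal Z$, or $0$ if there is none. The fourth shear is $v\mapsto v-\hat\imath(u)/L$.

If $z\in\mathcal Z$, the index $l=i$ passes the above test. Choose the $t_l$ independently and uniformly in the grid. For $l\ne i$, the point $t_l-t_i+z$ is then uniform. So some wrong index passes with probability at most $L|\mathcal Z|/R\le e^{-\beta^2n/16}$. Hence there is a fixed choice of the $t_l$ for which $\hat\imath=i$ with probability $1-o(1)$ over the phases. In that event, $v$ ends in $[0,1/L)$.

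\step{Step 3. Smoothing.} The functions in these four shears are constant on cells, with values in $[-1,1]\cap R^{-1}\Z$. Convolve them with a mollifier supported in $[-R^{-2},R^{-2}]$. Their $C^8$ norms become $O(R^{16})=O(\ep^{-4/25})$, so the new shears are admissible for small $\ep$.

The functions have changed only within $R^{-2}$ of the grid. The original shears preserve the distance of each phase from the grid. So, by \eqref{grid}, the outcome is unchanged with probability at least $1-2(n+2)/R=1-o(1)$.

\step{Step 4. Increasing the precision.} Put $\Lambda:=L/4$. Fix $n_1$, independent of $\ep$, so that $\Lambda^{-n_1}\le\ep^2$ for small $\ep$. Apply the four shears simultaneously to $n_1$ disjoint blocks. With probability $1-o(1)$, all their outputs $v_1,\dots,v_{n_1}$ lie in $[0,1/L)$.

Fix a smooth function $\iota:\R/\Z\to\R$ with $\iota(\gamma)=\gamma$ for $|\gamma|\le2/5$. For $i=1,\dots,n_1-1$, apply in turn the two admissible shears
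\[
v_i\mapsto v_i+\Lambda\,\iota(v_{i+1}),\qquad v_{i+1}\mapsto v_{i+1}-\Lambda^{-1}\iota(v_i).
\]
Suppose that $|v_i|\le\Lambda^{-i}$ before this pair. After the first shear, $|v_i|\le1/4+1/\Lambda\le2/5$. So the second shear replaces $v_{i+1}$ by $-\Lambda^{-1}$ times the old value of $v_i$. By induction, we end with $|v_{n_1}|\le\ep^2$.

Let $o$ be the site carrying $v_{n_1}$. A last shear adds the constant $\gamma_*$ to its phase. We have used $\ell=2n_1+3$ shears and $n_1(n+2)\le C|\log\ep|$ sites.

\section{Appendix. Proof of Lemma \ref{lem4}.}
It suffices to treat $T=\ell+8$. Indeed, replacing $(f,g,\om)(\cdot,\tau)$ by $\kappa\,(f,g,\om)(\cdot,\kappa\tau)$ rescales the time interval and changes only $M_0$. In this Appendix, constants may depend on $\ell$. The $j$-th shear has receivers $V_j$ and functions $a^j_{xy}$, and will be performed near the time $\tau=j$.

\step{Step 1. The system.} Put $Q_*:=\ell+5$ and $\phi(X):=(\cos X^1+\cos X^2+\cos X^3)/100$. Fix smooth cutoffs with values in $[0,1]$ such that:
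\begin{itemize}
\item $\zeta_1=1$ on $[-0.1,0.1]$, and $\zeta_1$ is supported in $(-0.2,0.2)$;
\item $\zeta_2=1$ on $[-0.3,0.3]$, and $\zeta_2$ is supported in $(-0.4,0.4)$;
\item $\zeta_3=0$ for $\tau\le\ell+0.4$, and $\zeta_3=1$ for $\tau\ge\ell+0.7$.
\end{itemize}
Let $\Psi$ be smooth and compactly supported, with $\Psi(Q)=(Q-Q_*)^2/2$ on $[-1,Q_*]$. Let $u:\T\to\R$ be smooth with mean zero, with $|u_\te|\le1$ everywhere and $u_\te=-1$ on $[0,1]$; here $u_\te:=du/d\te$.

For each site choose a smooth function $\lambda_x(\tau)$ such that, for $j=1,\dots,\ell$:
\begin{itemize}
\item $\lambda_x(0)=0$, and $\lambda_x=0$ for $\tau\ge\ell+0.8$;
\item on $[j-0.2,j+0.2]$, one has $\lambda_x=-2\pi$ if $x\in V_j$, and $\lambda_x=0$ otherwise;
\item $\lambda_x'=1$ on $[0,0.7]$ and on $[j+0.3,j+0.7]$.
\end{itemize}
These functions can be taken from a fixed list of $2^\ell$. Define
\begin{gather*}
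\Xi_x(I_x,\tau):=\sum_{j=1}^\ell\zeta_2(\tau-j)\frac{(\tau-j-\phi(X_x))^2}{2}+\lambda_x(\tau)B_x,\\
\om_x:=\frac{\partial\Xi_x}{\partial\tau}+\zeta_3'(\tau)\Psi(Q_x)+\zeta_3(\tau)(Q_x-Q_*).
\end{gather*}

To each function $a^j_{xy}(\gamma)=\sum_k\hat a_ke^{2\pi ik\gamma}$ we associate the real function
\[
b^j_{xy}(\te):=\sum_{k\ne0}\sqrt{\frac{\ep|k|}{2\pi}}\;e^{-i\pi\,\mathrm{sgn}(k)/4}\,\hat a_k\,e^{ik\te}.
\]
Admissibility gives $|\hat a_k|\le\ep^{-1/4}|k|^{-8}$, so $\|b^j_{xy}\|_{C^6}\le C\ep^{1/4}$. The perturbation is
\begin{gather*}
X_x'=0,\qquad B_x'=\sum_{j:\,x\in V_j}\zeta_1(\tau-j)\sum_{y\notin V_j}b^j_{xy}(\Theta_y),\\
Q_x'=1+\zeta_3(\tau-1)\,u_\te(\Theta_x),\qquad g_x=\sum_{j:\,x\in V_j}c^j_x\,\zeta_1(\tau-j).
\end{gather*}
The constants $c^j_x\in[0,2\pi/\!\int\zeta_1)$ are chosen so that $c^j_x\int\zeta_1/2\pi$ is congruent modulo $1$ to the sum over $y$ of the means of $a^j_{xy}$.

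\step{Step 2. The assumptions hold.} Give weight $1/2$ to each single site and weight $1/2N$ to each pair. Since $N\ep^{1/4}\le1$, (A1) holds with a constant independent of $\ep$, $V$ and $\Sigma$. The derivative bounds in (A2) are clear from the formula for $\om_x$.

We check \eqref{thin} by integrating first in one group of variables.
\begin{itemize}
\item If $|\tau-j|\le0.3$ for some $j\in\{1,\dots,\ell\}$, then $\om_x+\phi(X_x)$ does not depend on $X_x$. For $X$ uniform in a period cell, $\phi(X)$ has a bounded density. Indeed, its characteristic function is the cube of a Bessel function, which decays like $|t|^{-3/2}$ and so is integrable.
\item If $\tau\ge\ell+0.7$, then $\om_x-Q_x$ does not depend on $Q_x$.
\item At all other times, $\om_x-B_x$ does not depend on $B_x$.
\end{itemize}

\step{Step 3. The system performs the shears.} Define the slow phases
\[
\gamma_x(\tau):=\frac1{2\pi}\Big(\Theta_x(\tau)-\frac{\Xi_x(I_x(\tau),\tau)}{\ep}\Big)\in\R/\Z .
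\]
Then $\gamma(0)=\te^0/2\pi$. For $\tau\le\ell+0.4$ we have $2\pi\gamma_x'=g_x-\lambda_xB_x'/\ep$. So $\gamma_x$ moves only in the windows $|\tau-j|<0.2$ for which $x\in V_j$. In these windows $\gamma_x'=g_x/2\pi+B_x'/\ep$.

In the $j$-th window, each site $y\notin V_j$ has constant $\gamma_y$, and
\[
\Theta_y(\tau)=2\pi\gamma_y+\frac{(\tau-j-\phi(X_y))^2}{2\ep}.
\]
Uniformly in $|\phi|\le0.03$ and $k\ne0$,
\[
\int\zeta_1(s+\phi)\,e^{iks^2/2\ep}\,ds=\sqrt{\frac{2\pi\ep}{|k|}}\;e^{i\pi\,\mathrm{sgn}(k)/4}+O(\ep^{\ell+2}).
\]
This is Fresnel's integral. The remainder is estimated by repeated integration by parts, since the cutoff equals $1$ near $s=0$. By the definition of $b^j_{xy}$, it follows that
\[
\frac1\ep\int\zeta_1(\tau-j)\,b^j_{xy}(\Theta_y)\,d\tau=a^j_{xy}(\gamma_y)-\int_0^1a^j_{xy}+O(\ep^{\ell+5/4}).
\]
The term $g_x$ restores the means. After summing over $y$, we see that the $j$-th window performs the $j$-th shear with an error $O(\ep^{\ell+1})$ in each phase.

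In the maximum metric, each shear has Lipschitz constant at most $1+N\ep^{-1/4}\le1/\ep$. Therefore, for all initial actions,
\begin{equation}\label{circuit}
\gamma(\ell+0.4)=\Sigma(\te^0/2\pi)+O(\ep^2).
\end{equation}

\step{Step 4. The site $o$ is held in resonance.} Assume $|Q^0_o|\le1$, and put $\Pi:=Q_o-Q_*$. On $[\ell+0.4,\ell+1]$ we have $Q_o=Q^0_o+\tau\in[-1,Q_*]$, and so $2\pi\gamma_o'=(\zeta_3\Pi^2)'/2\ep$. Also, $\Xi_o=0$ at $\tau=\ell+1$. Hence
\begin{equation}\label{start}
\Theta_o-\Pi^2/2\ep=2\pi\gamma_o(\ell+0.4)\pmod{2\pi}\qquad\mbox{at }\tau=\ell+1 .
\end{equation}

For $\tau\ge\ell+1$, put $\xi(\tau):=\zeta_3(\tau-1)$. The equations for the site $o$ reduce to
\[
\Theta_o'=\Pi/\ep,\qquad\Pi'=1+\xi\,u_\te(\Theta_o)\in[0,2].
\]
Lift $\Theta_o$ to $\R$, and set $\Gamma:=\Theta_o+\xi\,u(\Theta_o)-\Pi^2/2\ep$. A direct computation gives $\Gamma'=\xi'\,u(\Theta_o)$.

The function $\xi'$ is supported in $[\ell+1,\ell+2]$, where $\Pi\le-1$. There we may write $\Gamma'=\ep\,(\xi'/\Pi)\,u(\Theta_o)\,\Theta_o'$. Since $u$ has a periodic primitive, one integration by parts gives
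\[
|\Gamma(\ell+2)-\Gamma(\ell+1)|\le C_2\,\ep,
\]
with $C_2$ depending only on $u$ and $\zeta_3$. After the time $\ell+2$, we have $\xi=1$ and $\Gamma$ is constant.

The function $U(\te):=\te+u(\te)$ is nondecreasing on $\R$, and equals a constant $U_0$ on $[0,1]$. We define $\gamma_*$ by
\[
2\pi\gamma_*:=U_0-(C_2+2)\ep .
\]
Suppose that $|\Sigma(\te^0/2\pi)_o-\gamma_*|\le\ep^2$. By \eqref{circuit} and \eqref{start}, for small $\ep$ and a suitable lift we have $|\Gamma(\ell+1)-2\pi\gamma_*|\le\ep$. Thus, for $\tau\ge\ell+2$,
\[
\Pi^2=2\ep\,\big(U(\Theta_o)-U_0+\delta\big),\qquad\mbox{with a constant }\delta\in[\ep,(2C_2+3)\ep].
\]
At $\tau=\ell+2$ we have $\Pi\le-1$, which forces $\Theta_o>1$. The averaged motion of $Q_o$ is $Q_o^0+\tau$. There are two cases.

If $\Pi<0$ on all of $[\ell+2,T]$, then $Q_o(T)<\ell+5$, whereas $Q^0_o+T\ge\ell+7$. So $\Delta_o(T)\ge2$.

Otherwise $\Pi$ vanishes at some time in $[\ell+2,T]$. At that time $U(\Theta_o)<U_0$, so $\Theta_o<0$. Hence $\Theta_o$ has crossed the interval $[0,1]$. On this interval $Q_o'=0$ and
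\[
|\Theta_o'|=\sqrt{2\delta/\ep}\le C_3:=\sqrt{4C_2+6}.
\]
Thus $Q_o$ is constant for a time at least $1/C_3$, while its averaged motion has unit speed. So $\Delta_o(T)\ge1/2C_3$.

In both cases the Lemma holds with $c_0:=1/2C_3$.

\end{document}
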